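\documentclass[aps,prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{\boldmath Two-loop matching of the $\Delta S=1$ weak couplings in the $\epsilon$-regime of QCD with a light charm quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The couplings $g_1^\pm$ that govern the $\Delta I=1/2$ rule in the GIM limit can be extracted by matching lattice three-point functions to finite-volume chiral perturbation theory. We extend this matching in the $\epsilon$-regime from next-to-leading to next-to-next-to-leading order. The result holds for any number of flavours, including the quenched limit, and gives the full dependence on the quark mass, the topological charge, the box shape and the positions of the currents. Three properties of the known formula are lost at the new order: independence of topology, independence of the number of sea quarks, and cancellation of the corrections in $g_1^+g_1^-$. In the massless theory the terms with the highest powers of the aspect ratio are summed in closed form. For the published quenched data we estimate that the new terms raise $g_1^+g_1^-$ by about $14\%$. The calculation is analytic and involves no new lattice data.
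\end{abstract}

\maketitle

\section{Introduction}

With four degenerate light quarks (the GIM limit), the two isospin amplitudes of $K\to\pi\pi$ decay satisfy
\begin{equation}
\frac{A_0}{A_2}=\frac{1}{2\sqrt2}\Big(1+3\,\frac{g_1^-}{g_1^+}\Big)
\end{equation}
at leading order (LO) in chiral perturbation theory (ChPT). Experiment gives about 22 for this ratio, whereas $g_1^+=g_1^-$ for a large number of colours $N_c$. The two couplings therefore measure how much of the $\Delta I=1/2$ rule is unrelated to the charm mass.

Following the strategy of Ref.~\cite{strategy}, Giusti et al.~\cite{source} found $g_1^+=0.51(9)$ and $g_1^-=2.6(5)$ in quenched QCD. Their lightest quarks were in the $\epsilon$-regime~\cite{GL}, and the data were matched to ChPT at next-to-leading order (NLO)~\cite{HL1,HL2}. At that order the $\epsilon$-regime correction depends neither on the topological charge nor on the number of flavours, and it cancels in $g_1^+g_1^-$. The analysis used all three properties. Since the expansion parameter was close to one, the size of the next order was an open issue, as Ref.~\cite{HL2} pointed out.

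The aim of this letter is to compute that order (NNLO) completely. The result is Eq.~(\ref{main}) below. We also sum the corrections that grow fastest with the time extent of the box, and fix two of the three new counterterms at leading order in $1/N_c$.

Later lattice work has used zero-mode wave functions~\cite{zero}, a heavier charm~\cite{EP}, and four dynamical flavours with $N_c=3$--$6$~\cite{Donini}. The physical amplitudes have also been computed directly~\cite{RBC}. We do not supersede those numerical results. What is improved here is the matching condition, which to our knowledge has not been taken beyond NLO. The closest two-loop calculations are those of the double logarithms of $K\to\pi\pi$ in infinite volume~\cite{Buchler} and of the finite-volume susceptibility of the massless theory without weak operators, by Niedermayer and Weisz~\cite{NW1,NW2}. We use their notation and their values of the momentum sums.

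\section{\boldmath The $\Delta S=1$ effective Hamiltonian}

We consider $N$ degenerate flavours in a periodic box of volume $V=TL^3$. Let $e_a$ be anti-Hermitian generators of SU($N$), orthonormal for $(X,Y)=-2\Tr XY$, with $[e_a,e_b]=f_{abc}e_c$. With $j_\mu=\partial_\mu U\,U^\dagger$ and $\kappa=4/F^2$, the LO action is
\begin{equation}
S=\int d^4z\,\Big\{\frac{(j_\mu,j_\mu)}{2\kappa}-\frac{m\Sigma}{2}\Tr(U+U^\dagger)\Big\}.
\end{equation}
The LO weak Hamiltonian is proportional to $g_1^+Q_1^++g_1^-Q_1^-$, where
\begin{equation}
Q_1^\pm\propto t(j_\mu,j_\mu),\qquad t(X,Y)=\Tr[\hat t\,X\otimes Y]=t_{ab}X_aY_b .
\end{equation}
The tensor $\hat t$ has vanishing partial traces and obeys $\hat tP=P\hat t=\pm\hat t$, where $P$ permutes the two factors. For $N=4$ these are the {\bf 84} and the {\bf 20}; for $N=3$ the upper sign is the {\bf 27}. Define $\Phi(X)_{ab}=f_{ace}f_{bde}X_{cd}$. Completeness of the generators gives $\sum_a[X,e_a]\otimes[X,e_a]=\frac12(X^2\otimes1+1\otimes X^2-2X\otimes X)P$, and hence
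\begin{equation}\label{lambda}
\Phi(t)=\lambda\,t,\qquad \lambda=\mp1\quad\text{for }Q_1^\pm .
\end{equation}

Let $K^\pm_\nu(x_0,y_0)$ be the correlator of $Q_1^\pm(0)$ with two left-handed charges at distinct non-zero times $x_0$ and $y_0$, at topological charge $\nu$. It is divided by the two charge--current correlators and normalized to one at LO. The matching condition is $g_1^\pm K_\nu^\pm=k_1^\pm R^\pm$, where $R^\pm$ is the same ratio in QCD and $k_1^\pm$ are the Wilson coefficients~\cite{source}.

In the $\epsilon$-regime $1/L\sim1/T\sim\epsilon$ and $\mu=m\Sigma V\sim1$. The constant mode $U_0\in{\rm U}(N)$ has weight $(\det U_0)^\nu\exp(\frac\mu2\Tr{\cal S})$, with ${\cal S}=U_0+U_0^\dagger$~\cite{LS}. We set $\sigma_\nu(\mu)=\langle\Tr{\cal S}\rangle/2N$ and define $\alpha_\nu$, $\gamma_\nu$ by
\begin{equation}\label{ag}
\alpha_\nu+N\gamma_\nu=1+\frac{\nu^2}{\mu^2}-\frac{N\sigma_\nu}{\mu}-\sigma_\nu^2,\qquad
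N\alpha_\nu+\gamma_\nu=\frac{d\sigma_\nu}{d\mu}.
\end{equation}
The other modes have the propagator $G(z)=V^{-1}\sum_{p\neq0}e^{ipz}/p^2$. In dimensional regularization we need
\begin{equation}
I_{nm}=\frac1V\sum_{p\neq0}\frac{p_0^{2m}}{(p^2)^n},\qquad
\overline W=-\int G^2\,\partial_0^2G,\qquad
B(\tau)=\int d^3z\,G(\tau,{\bf z})^2,
\end{equation}
with $I_{00}=-1/V$. We also use the periodic functions $h_n(\tau)=\sum_{k\ne0}e^{2\pi ik\tau/T}/(2\pi k)^{2n}$. For $\hat\tau=|\tau|/T\le1$ they are $h_1=\frac1{12}-\frac12\hat\tau(1-\hat\tau)$ and $h_2=\frac1{720}-\frac1{24}\hat\tau^2(1-\hat\tau)^2$.

Our result, up to $O(\epsilon^6)$, is
\begin{equation}\label{main}
K_\nu^\pm=1+\frac{4\lambda I_{21}}{F^2}
+\frac1{F^4}\Big\{\lambda^2{\cal K}_1+N\lambda\,{\cal K}_2
+\frac{2\lambda\mu\sigma_\nu\,{\cal K}_3+{\cal K}_4}{V}
+\frac{c_1^\pm}{V}+c_2^\pm I_{11}+c_3^\pm\frac{\mu\sigma_\nu}{V}\Big\},
\end{equation}
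where, with ${\cal W}=\overline W-2I_{10}I_{21}$,
\begin{align}
{\cal K}_1&=4I_{21}^2-2{\cal W}-8I_{31}/V,\qquad
{\cal K}_2=14I_{21}^2+5{\cal W}-4I_{31}/V,\label{K12}\\
{\cal K}_3&=I_{20}-12I_{31}+\sum_{z=x_0,y_0}\Big[(I_{10}-2I_{21})T^2h_1(z)-\frac T2B(z)-\frac{T^4}Vh_2(z)\Big],\label{K3}\\
{\cal K}_4&=\frac{2T^4}{V}\,h_1(x_0)h_1(y_0)\,\big[2\mu^2\alpha_\nu+\lambda(\mu\sigma_\nu-\mu^2\gamma_\nu)\big].\label{K4}
\end{align}
The $c_i^\pm$ are combinations of $O(p^4)$ couplings and do not depend on the box, $m$ or $\nu$. The $1/F^2$ term is the known one~\cite{HL1,strategy}, since $2I_{21}=(1+T\partial_T)G(0)$.

The quenched theory is the replica limit $N\to0$, under the usual assumption that the singlet field enters only through its quadratic action and the quark-mass term~\cite{DDHJ}. No singlet line occurs in the diagrams below, so Eq.~(\ref{main}) contains no singlet parameter.

\section{Two-loop computation}

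\emph{Sources.} We generate the charges by the replacement $\partial_0U\to\partial_0U+T\sum_z v_z\,\delta(\tau-z)\,U$, where $z=x_0,y_0$ and the $v_z$ lie in the Lie algebra. Each of the two representations occurs once in the product of two adjoints. The term bilinear in the sources is therefore proportional to $t(v_x,v_y)$, and we may take $v_x$ parallel to $v_y$ and $t$ real.

Put $v=v_x+v_y$, $H={\rm ad}\,v$ and $t_v=t(v,v)$. Averaging $t$ over the vector symmetry generated by $v$ changes no expectation value, so we may also assume $[t,H]=0$. We write
\begin{equation}
U=e^{\bar\xi}e^{\xi}U_0,\qquad \int\xi=0,\qquad \bar\xi(\tau)=T^2\sum_zv_z\,\partial_\tau h_1(\tau-z).
\end{equation}
This turns the sources into the constant background $v$ and moves $\bar\xi$ into the mass term. Up to a rotation that leaves $t$ invariant, the current is $J_\mu=v\,\delta_{\mu0}+j_\mu$, where now
\begin{equation}
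j_\mu=\Big(1+\frac A2+\frac{A^2}6+\frac{A^3}{24}+\dots\Big)\partial_\mu\xi,\qquad A={\rm ad}\,\xi .
\end{equation}
The Jacobian of the constraint adds $\frac N{12V}\int(\xi,\xi)$ to the action~\cite{Hansen,NW2}. The ratio becomes
\begin{equation}\label{var}
K_\nu^\pm=1+\frac{[{\cal V}]_{xy}}{[t(\langle J_0\rangle,\langle J_0\rangle)]_{xy}},\qquad
{\cal V}=\langle t(j_\mu,j_\mu)\rangle-t(\langle j_0\rangle,\langle j_0\rangle),
\end{equation}
where all fields are at the origin and $[\ ]_{xy}$ selects the part bilinear in $v_x$ and $v_y$. The variance ${\cal V}$ starts at one loop, so the denominator is needed only at NLO:
\begin{equation}\label{J}
\langle J_0\rangle=\sum_zv_z\Big[1-\frac{\kappa N}2I_{21}+M^2T^2h_1(z)\Big],\qquad M^2\equiv\frac{2\mu\sigma_\nu}{F^2V}.
\end{equation}
This known result~\cite{HL2} also follows from Eqs.~(\ref{abc}) and (\ref{shift}) below.

\emph{Terms without mass insertions.} Let $g=1+\zeta t$ and $s=g^{-1}$, and let $f$ be the free-energy density for the Lagrangian $g(j_\mu,j_\mu)/2\kappa+(v,j_0)/\kappa$. At order $v^2$,
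\begin{equation}
\langle t(j_\mu,j_\mu)\rangle=2\kappa\,\partial_\zeta f|_{\zeta=0}\equiv u\,t_v .
\end{equation}
The propagator is $\kappa(gp^2-ip_0H)^{-1}$. With $E=-H^2$, the contractions at one point are
\begin{align}
{\sf a}&=\langle\xi\xi^T\rangle=\kappa(I_{10}s+I_{31}Es^3),\qquad
{\sf b}=\langle\partial_0\xi\,\xi^T\rangle=-\kappa I_{21}Hs^2,\nonumber\\
{\sf c}&=\langle\partial_\mu\xi\,\partial_\mu\xi^T\rangle=\kappa(-s/V+I_{21}Es^3).\label{abc}
\end{align}

For the group factors define $\{X,Y,Z\}=f_{abc}f_{a'b'c'}X_{aa'}Y_{bb'}Z_{cc'}$ and $n[X]_c=f_{abc}X_{ba}$. We use $\Phi(1)=N$, $\Phi(H)=NH/2$, $\Phi(vv^T)=E$, Eq.~(\ref{lambda}), and the invariance of $f_{abc}$ under $H$. These give $n[H]=Nv$, $n[tH]=\lambda\,tv$ and, in units of $t_v$,
\begin{equation}\label{group}
\tr tE=\lambda,\quad \{tE,1,1\}=N\lambda,\quad \{t,E,1\}=\lambda^2,\quad
\{tH,H,1\}=\frac{N\lambda}2,\quad \{t,H,H\}=\lambda^2-\frac{N\lambda}2 .
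\end{equation}
At one loop $f=-\frac14I_{21}\tr Es^2$, so $u_1=\kappa\lambda I_{21}$.

There are four contributions at two loops. One-particle reducible graphs vanish because $\xi$ has no zero mode. The quartic part of $g(j_\mu,j_\mu)$, the Jacobian, and the quartic part of $(v,j_0)$ give respectively
\begin{align}
2\kappa f_{\rm i}&=\tfrac14\big[\{{\sf a},{\sf c},g\}+\{{\sf b},{\sf b},g\}+g(n[{\sf b}],n[{\sf b}])\big]
-\tfrac13\big[\{{\sf a},g{\sf c},1\}+\{{\sf b},g{\sf b},1\}+(n[g{\sf b}],n[{\sf b}])\big],\nonumber\\
2\kappa f_{\rm ii}&=\frac{\kappa N}{6V}\tr{\sf a},\qquad
2\kappa f_{\rm iii}=-\tfrac18\big(v,\Phi({\sf a})\,n[{\sf b}]\big)-\tfrac1{12}\big(v,n[\Phi({\sf a}){\sf b}]\big).
\end{align}
In $f_{\rm iii}$ the Jacobi identity reduces the crossed contraction to one half of the contraction $(v,\Phi({\sf a})n[{\sf b}])$. Inserting Eqs.~(\ref{abc}) and (\ref{group}) gives the first three rows of Table~\ref{tab1}.

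The fourth contribution is the sunset. Take a basis in which $t$ and $iH$ are diagonal. Line $i$ carries the eigenvalues $t_i$, $\eta_i$ and the momentum $p_i\neq0$, with time component $\omega_i$, and $\sum\eta_i=\sum p_i=0$. The cubic vertices $(v,A^2\partial_0\xi)/6\kappa$ and $\zeta\,t(\partial_\mu\xi,A\partial_\mu\xi)/2\kappa$ symmetrize to $f_{123}(w+\zeta y)/2\kappa$, where
\begin{equation}
w=\eta_2\omega_1-\eta_1\omega_2,\qquad y=p_1^2(t_2-t_3)+\text{cyclic}.
\end{equation}
Therefore
\begin{equation}
2\kappa f_{\rm iv}=-\frac{\kappa^2}{24V^2}\sum\frac{|f_{123}|^2\,(w+\zeta y)^2}{\prod_i[(1+\zeta t_i)p_i^2-\omega_i\eta_i]} .
\end{equation}
At order $\zeta v^2$ the denominator becomes $p_1^2p_2^2p_3^2$, and $(w+\zeta y)^2$ is replaced by $-w^2\sum_it_i+2wy\sum_i\omega_i\eta_i/p_i^2$. By Eq.~(\ref{group}), the sums of $t_1\eta_1^2$, $t_1\eta_2^2$, $t_1\eta_1\eta_2$ and $t_1\eta_2\eta_3$ with weight $|f_{123}|^2$ are $N\lambda$, $\lambda^2$, $-N\lambda/2$ and $N\lambda/2-\lambda^2$, in units of $t_v$. The first term then gives $-\frac32(N\lambda+2\lambda^2)\overline W$. The second gives
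\begin{equation}
-\frac{6(N\lambda-\lambda^2)}{V^2}\sum\frac1{p_1^2p_2^2}\Big(\frac{2\omega_1\omega_2}{p_1^2}+\frac{\omega_3^2}{p_3^2}\Big)
=-6(N\lambda-\lambda^2)\Big(\frac{2I_{31}}V+\overline W\Big).
\end{equation}
Here the odd summand is non-zero only because $p_3=0$ is excluded. This is the last row of Table~\ref{tab1}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccc}
\hline
 & $I_{10}I_{21}$ & $I_{21}^2$ & $I_{31}/V$ & $\overline W$\\ \hline
i & $\frac13\lambda^2-\frac1{12}N\lambda$ & $\frac14\lambda^2-\frac18N\lambda+\frac14N^2$ & $-\frac14N\lambda$ & 0\\
ii & 0 & 0 & $-\frac12N\lambda$ & 0\\
iii & $-\frac1{12}\lambda^2-\frac{13}{24}N\lambda$ & 0 & 0 & 0\\
iv & 0 & 0 & $\frac12N\lambda-\frac12\lambda^2$ & $\frac5{16}N\lambda-\frac18\lambda^2$\\ \hline
\end{tabular}
\caption{Contributions to the two-loop coefficient $u_2/\kappa^2$.\label{tab1}}
\end{table}

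Adding the rows,
\begin{equation}\label{u2}
\frac{u_2}{\kappa^2}=\Big(\frac{5N\lambda}{16}-\frac{\lambda^2}8\Big){\cal W}
+\Big(\frac{\lambda^2}4-\frac{N\lambda}8+\frac{N^2}4\Big)I_{21}^2
-\Big(\frac{\lambda^2}2+\frac{N\lambda}4\Big)\frac{I_{31}}V .
\end{equation}
Equations~(\ref{var}) and (\ref{J}) give $K=1+(u_1+u_2-\frac14\kappa^2N^2I_{21}^2)(1+\kappa NI_{21})$. The $N^2$ term cancels, and the rest is Eq.~(\ref{K12}).

\emph{Mass insertions.} The mass term is $-\frac\mu{2V}\int\Tr(e^{\bar\xi}e^\xi U_0+{\rm h.c.})$, with $\xi=O(\epsilon)$ and $\bar\xi=O(1)$. Its expansion simplifies for four reasons.
\begin{itemize}
\item The terms linear in $\xi$ alone or in $\bar\xi$ alone integrate to zero.
\item The matrix $\bar\xi^2$ contains only adjoint and singlet components, so it cannot produce $t(v_x,v_y)$.
\item The map $U\to U^*$ shows that $K_\nu^\pm$ is even in $\nu$. A single $\bar\xi\xi^2$ or $\xi^3$ vertex averages to a multiple of $\nu$ and drops out.
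\item Since $t(j_\mu,j_\mu)$ already carries two fields, all other vertices or combinations, apart from the two treated next, first affect $K_\nu^\pm$ at $O(\epsilon^6)$.
\end{itemize}
The $\xi^2$ vertex enters once and supplies the mass $M^2$ of Eq.~(\ref{J}). The $\bar\xi\xi$ vertex is a source for $\xi$. It induces, after projection on the traceless part,
\begin{equation}\label{shift}
\delta J_0(\tau)=\frac{\mu T^2}{F^2V}\sum_zh_1(\tau-z)\,(U_0v_z+v_zU_0^\dagger).
\end{equation}

The average of Eq.~(\ref{shift}) over $U_0$ is $\delta v=M^2T^2\sum_zh_1(\tau-z)v_z$. We absorb it in $\bar\xi$, so that the background becomes $v+\delta v$. The propagator is then $\kappa[-\partial^2+M^2-\frac12\{{\rm ad}(v+\delta v),\partial_0\}]^{-1}$, with an anticommutator in the last term. Expanding to second order in the background and first order in $M^2$, the one-loop variance is
\begin{equation}
{\cal V}=\kappa\lambda\Big\{(I_{21}-3M^2I_{31})\,t_v+M^2\sum_zt(v,v_z)\sum_{q\ne0}\frac{\cos qz}{q^2}\,\Pi(q)\Big\}.
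\end{equation}
Here $q\in2\pi\mathbb Z/T$ and, with $p'=p+(q,{\bf 0})$,
\begin{equation}
\Pi(q)=\frac1V\sum_{p,p'\ne0}\frac{(p\cdot p')\,(p_0+p_0')\,p_0}{(p^2)^2\,p'^2}
=I_{21}+\frac{I_{10}}2-\frac{q^2}{4V}\sum_{p,p'\neq0}\frac1{p^2p'^2}-\frac1{2q^2V}.
\end{equation}
The second form follows from $2p\cdot p'=p^2+p'^2-q^2$ and $q(p_0+p_0')=p'^2-p^2$. Its last term comes from the omitted mode $p'=0$. The remaining momentum sum is the Fourier transform of $B$, whose value at $q=0$ is $I_{20}$. Summing over $q$ and dividing as in Eq.~(\ref{var}) gives $\lambda M^2{\cal K}_3/F^2$, with ${\cal K}_3$ as in Eq.~(\ref{K3}).

The fluctuation of Eq.~(\ref{shift}) about its average contributes to ${\cal V}$ at tree level. Set ${\cal P}=U_0-U_0^\dagger$. Any quadratic moment of $U_0$ and $U_0^\dagger$ is a combination of $1$ and $P$. Because $\hat t$ has no partial traces, $Z=U_0v+vU_0^\dagger$ obeys
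\begin{equation}\label{ZZ}
\langle t(Z,Z)\rangle=t_v\Big[\langle{\cal S}_{11}{\cal S}_{22}\rangle-\frac\lambda2\langle{\cal S}_{12}{\cal S}_{21}+{\cal P}_{12}{\cal P}_{21}\rangle\Big].
\end{equation}
Invariance of the Haar measure gives the standard identities (cf.\ Ref.~\cite{DDHJ})
\begin{equation}
\langle{\cal P}_{11}{\cal P}_{22}\rangle=4\nu^2/\mu^2,\qquad \langle{\cal P}_{12}{\cal P}_{21}\rangle=-4\sigma_\nu/\mu .
\end{equation}
Write $\langle{\cal S}_{11}{\cal S}_{22}\rangle=4(\sigma_\nu^2+\alpha_\nu)$ and $\langle{\cal S}_{12}{\cal S}_{21}\rangle=4\gamma_\nu$. The relation ${\cal S}^2-{\cal P}^2=4$ and the $\mu$-derivative of $\sigma_\nu$ are then the two equations~(\ref{ag}). Subtracting $4\sigma_\nu^2t_v$ from Eq.~(\ref{ZZ}) and restoring the factors in Eq.~(\ref{shift}) gives Eq.~(\ref{K4}).

\emph{Counterterms.} In a constant background, a mass-independent $O(p^4)$ vertex needs one loop to contribute at order $v^2$. The loop sum has dimension four, no external momentum and at most two free Lorentz indices. It is therefore a combination of $1/V$ and $I_{11}$. An $O(p^4)$ vertex linear in $m$ contributes at tree level a constant times $\mu\sigma_\nu/V$. All further vertices enter at higher order, which completes the derivation of Eq.~(\ref{main}).

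Let $\Delta=[2/(4-D)+\ln4\pi-\gamma_E]/16\pi^2$. The poles of $I_{20}$, $I_{31}$ and $\overline W$ are $\Delta$, $\Delta/4$ and $\Delta(\frac53I_{11}+\frac1{6V})$~\cite{NW1,NW2}. Hence
\begin{equation}
{\cal K}_1\sim-\Delta\Big(\frac{10}3I_{11}+\frac7{3V}\Big),\qquad
{\cal K}_2\sim\Delta\Big(\frac{25}3I_{11}-\frac1{6V}\Big),\qquad {\cal K}_3\sim-2\Delta ,
\end{equation}
and all poles are absorbed by the $c_i^\pm$. We subtract them in the $\overline{\rm MS}$ scheme at the scale $\bar\mu$.

At leading order in $1/N_c$ the weak operator is the product of two full currents, a fact used in the same way in infinite volume in Ref.~\cite{PdR}. With ${\cal L}_4=-L_0\Tr J_\mu J_\nu J_\mu J_\nu-L_3\Tr J_\mu J_\mu J_\nu J_\nu$, the current is $J_\nu+\kappa\,\partial{\cal L}_4/\partial J_\nu+\frac12\kappa L_9D_\mu[J_\mu,J_\nu]$. The Hessian of ${\cal L}_4$ at $J=v$, traced with $t$, equals $\lambda t_v(L_0\delta_{\mu\nu}+L_3\delta_{\mu0}\delta_{\nu0})$. It enters ${\cal V}$ twice through the currents and once, with opposite sign, through the propagator. The $L_9$ term adds $\frac12\kappa L_9H^2\partial_i\xi$ to the spatial current, plus a transverse part that does not contribute. The change in ${\cal V}$ is $\kappa^2\lambda t_v[L_0I_{00}+L_3I_{11}-L_9(I_{00}-I_{11})]$, so that
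\begin{equation}\label{largeN}
c_1^\pm=16\lambda(L_9-L_0)+O(N_c^0),\qquad c_2^\pm=16\lambda(L_3+L_9)+O(N_c^0).
\end{equation}

\emph{Elongated boxes.} Set $L=1$, $\rho=T/L$ and $\ell=\ln\bar\mu L$. We split $G$ into its spatially constant part $\rho h_1$ and a remainder that decays exponentially in time. Up to terms exponentially small in $\rho$,
\begin{align}
&I_{10}=\frac\rho{12}-\beta,\quad I_{21}=\frac\rho{12}-\frac\beta2,\quad I_{11}=0.83754-\frac1\rho,\quad
I_{20}=\frac{\rho^3}{720}+{\cal I},\quad I_{31}=\frac{\rho^3}{720}+\frac{\cal I}4,\nonumber\\
&\overline W=\frac{\rho^2}{180}-\frac{\beta\rho}{12}-\frac{3\beta}8-\frac{3{\cal I}}{2\rho}+W_\infty,\qquad B=\rho^2h_1^2 .
\end{align}
The constants of Refs.~\cite{NW1,NW2}, converted to $\overline{\rm MS}$, are $\beta=0.225785$, ${\cal I}=(\ell-1.2269)/8\pi^2$ and $W_\infty=0.08141+0.01768\,\ell$.

As $\mu\to0$ one has $\mu\sigma_\nu\to|\nu|$, $\mu^2\alpha_\nu\to0$ and $\mu^2\gamma_\nu\to-|\nu|$. For $y_0=-x_0=T/3$, Eq.~(\ref{main}) then reads
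\begin{equation}\label{simple}
K_\nu^\pm=1+\frac{\lambda b_1}{(FL)^2}+\frac{\lambda^2b_2+\lambda(Nb_3+|\nu|\,b_4)}{(FL)^4}+\text{counterterms},
\end{equation}
with
\begin{align}
b_1&=\frac\rho3-2\beta,&
b_2&=\frac{\rho^2}{30}-\frac{2\beta\rho}3+3\beta^2+\frac{3\beta}4+\frac{\cal I}\rho-2W_\infty,\nonumber\\
b_4&=-\frac{83\rho^2}{4860}-\frac{4{\cal I}}\rho,&
b_3&=\frac{\rho^2}{20}-\frac{\beta\rho}3-\frac{3\beta^2}2-\frac{15\beta}8-\frac{17{\cal I}}{2\rho}+5W_\infty .\label{bs}
\end{align}

\emph{Resummation.} For $m=0$, $\nu=0$ and $T\gg L$, the highest power of $\rho$ at each order comes from the spatially constant modes. These form a rotor on SU($N$)~\cite{Leutwyler}. Let $x=4T/(F^2L^3)$, $\vartheta=Tv$ and $\Theta={\rm ad}\,\vartheta$. Up to terms exponentially small in $1/x$, the twisted partition function is the heat kernel~\cite{heat}
\begin{equation}
{\cal Z}\propto e^{-(\vartheta,\vartheta)/2x}\,{\det}^{1/2}\frac{\Theta/2}{\sinh(\Theta/2)} .
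\end{equation}
Thus $\ln{\cal Z}={\rm const}-\chi(\vartheta,\vartheta)/2x+\tr\Theta^4/5760+\dots$, with $\chi=1-Nx/24$.

The weak operator acts as $t_{ab}\nabla_a\nabla_b$, where $\nabla_a$ are the invariant derivatives on the group. On a class function this is $\tr[t\,(1+\Theta^2/12+\dots)\,\partial\partial{\cal Z}]$. We have $\tr t\Theta^2=-\lambda\,t(\vartheta,\vartheta)$ and $t_{ab}\partial_a\partial_b\tr\Theta^4=(12\lambda^2-2N\lambda)\,t(\vartheta,\vartheta)$. Dividing the $O(\vartheta^2)$ term by $t(\vartheta,\vartheta)\chi^2/x^2$ gives
\begin{equation}\label{rotor}
K_{\rm rot}^\pm=1+\frac{\lambda x}{12\chi}+\frac{(6\lambda^2-N\lambda)\,x^2}{2880\,\chi^2}.
\end{equation}
This sums all terms of order $[\rho/(FL)^2]^n$. In the quenched limit the series stops at two loops.

\emph{Checks.} Equation~(\ref{main}) passes three independent tests.

(a) For $t=1$, so that $\lambda=N$, the deformation $g$ only rescales $\kappa$ and $v$ by $1/(1+\zeta)$. The two-loop term of the susceptibility is then $-u_2/3$. Equation~(\ref{u2}) gives $N^2[-\overline W+2I_{21}(I_{10}-I_{21})+4I_{31}/V]/F^4$ for it, in agreement with Sect.~3.2 of Ref.~\cite{NW2}.

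(b) Equation~(\ref{rotor}), derived without diagrams, reproduces the $\rho^2$ terms of $b_2$ and $b_3$. It also reproduces their terms linear in $\rho$, once $F^2$ is replaced by the corrected inertia $F^2+N\beta/L^2$~\cite{NW2} and the operator is multiplied by its NLO factor $1-2\lambda\beta/(FL)^2$.

(c) For $\mu\gg1$ and $\lambda=-1$, the loop terms linear in $\mu$ are $-(M^2/F^2)[{\cal K}_3+T^4h_1(x_0)h_1(y_0)/V]$. This is the $O(M^2)$ term of the one-loop $p$-regime ratio given by Eqs.~(4.6) and (4.9) of Ref.~\cite{HL2}.

\section{Physics discussion}

Table~\ref{tab2} lists the coefficients~(\ref{bs}). The lattice of Ref.~\cite{source} has $\rho=2$ and $L\simeq2$~fm. For the estimates below we take $FL=1.1$, corresponding to $F\simeq110$~MeV. We set the renormalized counterterms to zero at $\ell=2$, corresponding to $\bar\mu\simeq730$~MeV. In the quenched theory this gives
\begin{equation}\label{num}
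K_\nu^\pm\simeq1\mp0.18-0.05\pm0.06\,|\nu| ,
\end{equation}
where the last two terms are new.

\begin{table}[t]
\begin{tabular}{c|cccc}
\hline
$T/L$ & $b_1$ & $b_2$ & $b_3$ & $b_4$\\ \hline
$3/2$ & $0.05$ & $-0.002-0.027\,\ell$ & $-0.005+0.017\,\ell$ & $0.003-0.034\,\ell$\\
$2$ & $0.215$ & $-0.016-0.029\,\ell$ & $0.023+0.035\,\ell$ & $-0.037-0.025\,\ell$\\ \hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{simple}), with $\ell=\ln\bar\mu L$. Terms exponentially small in $T/L$ are omitted.\label{tab2}}
\end{table}

The first consequence concerns the product of the couplings. All terms odd in $\lambda$ cancel in it, and for $\mu\to0$
\begin{equation}
K_\nu^+K_\nu^-=1+\frac{2{\cal K}_1-16I_{21}^2}{F^4}+\text{counterterms}.
\end{equation}
The loop term is independent of both $N$ and $\nu$, but it does not vanish. At $\rho=2$ it equals $-(0.078+0.058\,\ell)/(FL)^4$. The counterterms cancel in the product at leading order in $1/N_c$, by Eq.~(\ref{largeN}) and the anticorrelation of the two channels shown in Ref.~\cite{Donini}. With the inputs above $K^+K^-=0.87(3)$, where the error comes from varying $\bar\mu$ by a factor of two. The value $(R^+R^-)^{\rm bare}=1.45(15)$ at the lightest mass of Ref.~\cite{source} then gives the estimate
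\begin{equation}\label{prod}
(g_1^+g_1^-)^{\rm bare}=1.67(17)(5),
\end{equation}
where the first error is statistical and the second is from the scale. The NLO result was $1.47(12)$. The shift is about $14\%$, which exceeds the error quoted at NLO.

The second consequence is that a non-zero topological charge acts like a squared pion mass $M^2=2|\nu|/(F^2V)$, even for massless quarks. In Eq.~(\ref{num}) this term opposes the NLO correction and equals it at $|\nu|\simeq3$. Neglecting it raises the extracted $g_1^+$ and lowers $g_1^-$, and so reduces the apparent $\Delta I=1/2$ enhancement.

The data of Ref.~\cite{source} were averaged over $2\le|\nu|\le10$, and no dependence on $\nu$ was resolved~\cite{Pilar}. In those sectors $M^2L^2$ ranges from about 2 to 8, so a term linear in $|\nu|$ is not quantitatively reliable there. The couplings $c_3^\pm$ are also unknown. We therefore cannot give separate NNLO values of $g_1^+$ and $g_1^-$ from the published numbers. The errors in Eq.~(\ref{prod}) likewise do not cover orders beyond NNLO.

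The third consequence is the dependence on the sea quarks, which first appears at this order. For $N=4$ and $\rho=2$ the term $Nb_3/(FL)^4$ exceeds the NLO correction unless $FL\gtrsim1.3$. At $\rho=3/2$ it is three times smaller, and the NLO term is four times smaller. An unquenched determination of $g_1^\pm$ close to the chiral limit is thus better done with $T/L\simeq3/2$ and small $|\nu|$. In Eq.~(\ref{main}) the three counterterms of each channel can be separated by varying $\nu$, $T/L$ and $L$. Such a calculation would test the large unquenching effect reported in Ref.~\cite{Donini} without an extrapolation from pion masses of $360$~MeV and above.

\end{document}
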